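\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\diml}{dim_L}
\DeclareMathOperator{\dimml}{dim_{ML}}
\DeclareMathOperator{\dimd}{dim_D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Self-affine sponges without large regular subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified lower dimension of a compact set is the supremum of the dimensions of its Ahlfors regular subsets. It equals the Hausdorff dimension for the classical self-affine carpets, and work of Das--Fishman--Simmons--Urba\'nski leaves open whether the same holds for sponges. We show that it does not, in every ambient dimension $d\geq3$. In our examples no exact dimensional measure, invariant or otherwise, has dimension close to that of the set. The Hausdorff dimension can even be arbitrarily large while the modified lower dimension is arbitrarily small. We also prove a variational formula for the modified lower dimension of every Bara\'nski sponge, and a general bound on the size of the gap.
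\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many theorems in fractal geometry are proved for homogeneous sets and then transferred to a given fractal by approximating it from the inside. The loss in such an approximation is measured using the \emph{lower dimension}. For a bounded set $Y\subset\R^d$ with more than one point, $\diml Y$ is the supremum of those $\beta$ for which there is $c>0$ such that
\[
N_r(Y\cap B(x,R))\geq c(R/r)^\beta\qquad(x\in Y,\ 0<r<R\leq\diam Y).
\]
Here $N_r$ is the least number of balls of radius $r$ in a cover, and singletons have lower dimension $0$. The \emph{modified lower dimension}, introduced by Fraser and Yu \cite{FY}, is
\[
\dimml X=\sup\{\diml Y:\emptyset\neq Y\subset X\}.
\]
For compact $X$ this is also the supremum of the dimensions of the Ahlfors regular subsets of $X$, so $\dimml X\leq\dimh X$. See \cite{BEK,Fra} for background.

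One reason to ask for equality comes from Diophantine approximation. Schmidt's game shows that the badly approximable points in a closed hyperplane diffuse set $Y$ have Hausdorff dimension at least $\diml Y$, see \cite{Fis,BFKRW} and \cite[Corollary 2.6]{DFSU}. Applied to subsets of $X$, this estimate can give full dimension in $X$ only if $\dimml X=\dimh X$.

Equality is known for several families of non-conformal attractors. It holds for Bedford--McMullen carpets, see \cite{Fra}, and Anttila, Fraser and Koivusalo \cite{AFK} recently proved it for planar non-linear carpets whose coordinate systems satisfy the open set condition. Under non-degeneracy assumptions, Das, Fishman, Simmons and Urba\'nski \cite{DFSU} showed that a Bara\'nski sponge in $\R^d$ satisfies
\begin{equation}\label{eq:chain}
\dimd X\leq\dimml X\leq\dimh X,
\end{equation}
where the \emph{dynamical dimension} $\dimd X$ is the supremum of the dimensions of the invariant measures. The outer terms agree for Bara\'nski carpets \cite{Bar} and for Bedford--McMullen sponges \cite{KP}.

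All of these arguments begin with an invariant measure of large dimension. However, Das and Simmons \cite{DS} found sponges in $\R^3$ with $\dimd X<\dimh X$, and it is left open in \cite{DFSU} whether Schmidt's game and diffuse subsets can reach the Hausdorff dimension of such sponges. For the lower dimension method, the underlying geometric problem is the following.

\begin{question}\label{q}
Is $\dimml X=\dimh X$ for every self-affine sponge? If not, is the modified lower dimension always equal to the dynamical dimension?
\end{question}

We show that both answers are negative, see Theorems \ref{thm:three} and \ref{thm:large}. The modified lower dimension of a Bara\'nski sponge is a third quantity with its own variational principle, see Theorem \ref{thm:var}. In Theorem \ref{thm:bound} we prove an inequality between the three dimensions which goes in the opposite direction to \eqref{eq:chain}.

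\section{Self-affine sponges}

For each $i\in[d]=\{1,\dots,d\}$, let $(f_{i,a})_{a\in\Lambda_i}$ be a finite family of contracting similarities of $[0,1]$ into itself, such that the intervals $f_{i,a}((0,1))$, $a\in\Lambda_i$, are disjoint. Let $\Lambda\subset\Lambda_1\times\dots\times\Lambda_d$ have at least two elements, and put $f_a=(f_{1,a_1},\dots,f_{d,a_d})$ for $a\in\Lambda$. The non-empty compact set $X$ satisfying
\[
X=\bigcup_{a\in\Lambda}f_a(X)
\]
is a \emph{Bara\'nski sponge}. It is \emph{strongly Bara\'nski} if, for each $i$, the closed intervals $f_{i,a}([0,1])$ are disjoint. In that case the strong separation condition holds, and $X$ is a repeller of a piecewise affine expanding map. We write $\Sigma=\Lambda^{\mathbb N}$ and let $\Pi\colon\Sigma\to X$ be the coding map. Invariant measures on $X$ are the images under $\Pi$ of shift invariant probability measures.

Recall that a compact set $Y$ is \emph{Ahlfors regular} of dimension $\beta$ if it carries a measure with $\mu(B(x,r))\asymp r^\beta$ for all $x\in Y$ and $0<r\leq1$. A probability measure $\mu$ is \emph{exact dimensional} of dimension $\beta$ if $\log\mu(B(x,r))/\log r\to\beta$ as $r\to0$ for $\mu$ almost every $x$.

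\subsection{Main results}

We first show that four notions of regularity lead to the same number, and we give a formula for it. The formula involves \emph{schedules} $p$, which prescribe digit frequencies as a function of time, and the entropy $E_p(s)$ that a schedule produces at scale $e^{-s}$. These are defined in Section \ref{sec:schedules}.

\begin{theorem}\label{thm:var}
For a Bara\'nski sponge $X$, the following numbers are equal:
\begin{enumerate}
\item $\dimml X$;
\item the supremum of the dimensions of Ahlfors regular subsets of $X$;
\item the supremum of the dimensions of exact dimensional measures on $X$;
\item $\sup\{\dimh Y:Y\subset X,\ \dimh Y=\dimp Y\}$;
\item $\sup_p\essinf_{s>0}E_p'(s)$, where $p$ ranges over all schedules.
\end{enumerate}
\end{theorem}

The formula of \cite{DS} for $\dimh X$ has the average $E_p(s)/s$ in place of the derivative. So the issue in Question \ref{q} is whether a surplus of entropy at some scales can always be moved to finer scales where there is a shortage. Our main result says that it cannot.

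\begin{theorem}\label{thm:three}
For every $d\geq3$ there is a strongly Bara\'nski sponge $X\subset\R^d$ with
\[
\dimml X<\dimh X.
\]
Moreover, there is $\eps>0$ such that every $Y\subset X$ with $\dimh Y>\dimh X-\eps$ satisfies $\dimp Y>\dimh X+\eps$.
\end{theorem}

Ergodic measures on sponges are exact dimensional \cite{FH}. In view of Theorem \ref{thm:var}, this result therefore extends the dimension gap phenomenon of \cite{DS} from ergodic measures to all exact dimensional measures. The restriction $d\geq3$ is necessary, since a Bara\'nski carpet carries a Bernoulli measure of full dimension \cite{Bar}.

The gap we obtain in $\R^3$ is small. In high dimensions both inequalities in \eqref{eq:chain} can be strict by arbitrarily large factors.

\begin{theorem}\label{thm:large}
For every integer $m\geq1$ there is a strongly Bara\'nski sponge $X\subset\R^d$, with $d=3m^22^m$, such that
\[
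\dimd X\leq\frac{2}{m^{3/2}},\qquad \frac{1}{2\sqrt m}\leq\dimml X\leq\frac{25}{\sqrt m},\qquad \dimh X\geq\frac{\sqrt m}{3}.
\]
\end{theorem}

For example, there are strongly separated self-affine sets of arbitrarily large Hausdorff dimension which contain no bi-Lipschitz copy of the middle third Cantor set. Our last result limits the gap in a fixed ambient dimension.

\begin{theorem}\label{thm:bound}
Every Bara\'nski sponge $X\subset\R^d$ satisfies
\[
(\dimh X)^2\leq512\,d\,\dimd X\,\dimml X.
\]
In particular, $\dimh X\leq23\sqrt d\,\dimml X$.
\end{theorem}

\begin{remark}
The supremum of $\dimh X/\dimml X$ over Bara\'nski sponges in $\R^d$ thus lies between constant multiples of $\log d$ and $\sqrt d$. We do not determine its exact order. We also stress that Theorem \ref{thm:three} limits the lower dimension method in Diophantine approximation, but gives no upper bound for the dimension of the badly approximable points in $X$.
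\end{remark}

\section{Symbolic spaces and schedules}

In this section we reduce our problems to questions about increasing paths in a finite dimensional cone. Fix a Bara\'nski sponge $X$ and use the maximum norm on $\R^d$. In Sections \ref{sec:cubes}--\ref{sec:subsets}, the constants in $O(\cdot)$ depend only on the sponge.

\subsection{Approximate cubes and frequencies}\label{sec:cubes}

For $v\in\R^\Lambda$ let
\[
\chi_i(v)=-\sum_{a\in\Lambda}v_a\log|f_{i,a_i}'|,\qquad \chi=(\chi_1,\dots,\chi_d).
\]
For a finite word $w$, we write $\chi_i(w)$ for the value of $\chi_i$ on its vector of letter counts. Given $\omega\in\Sigma$ and $s\geq0$, let $n_i(\omega,s)$ be the least $n$ with $\chi_i(\omega|_n)\geq s$. The \emph{approximate cube} $Q(\omega,s)$ of level $s$ consists of the sequences whose first $n_i(\omega,s)$ letters have the same $i$th coordinates as those of $\omega$, for every $i$.

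The cubes of level $s$ partition $\Sigma$. They correspond to boxes with disjoint interiors and with sides comparable to, and at most, $e^{-s}$. Hence the image of a cube under $\Pi$ has diameter at most $e^{-s}$, and a ball of radius $e^{-s}$ meets the images of $O(1)$ cubes.

For $I\subset[d]$, let $\pi_I$ project letters and words to the coordinates in $I$. For a probability vector $q$ on $\Lambda$, let $H_I(q)$ be the Shannon entropy of its image under $\pi_I$, with $H_\emptyset=0$. If $I\subset J$, the conditional entropy $H_J-H_I$ is non-negative, continuous and concave.

\begin{lemma}\label{lem:types}
Let $W\neq\emptyset$ be the set of words of length $n\geq2$ with frequency vector $q$, and let $I\subset J\subset[d]$. The fibres of $\pi_I\colon W\to\pi_IW$ have equal size, and
\[
\log\#\pi_IW=nH_I(q)+O(\log n).
\]
Each element of $\pi_IW$ has at most $e^{n(H_J-H_I)(q)}$ extensions in $\pi_JW$.
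\end{lemma}

The first assertion holds because permutations of the positions act transitively on $W$. The others are the standard estimates for multinomial coefficients, see \cite[Chapter 2]{CK}.

\subsection{Schedules}\label{sec:schedules}

A \emph{schedule} is a measurable map $p$ from $(0,\infty)$ to the probability vectors on $\Lambda$. Put $P(t)=\int_0^tp$, and let $\tau_i$ be the inverse of the bi-Lipschitz function $t\mapsto\chi_i(P(t))$. Define
\[
I(t,s)=\{i:\chi_i(P(t))\leq s\},\qquad E_p(s)=\int_0^\infty H_{I(t,s)}(p(t))\,dt.
\]
The function $E_p$ is non-decreasing and Lipschitz, and $E_p(0)=0$. It was introduced by Das and Simmons for continuous, multiplicatively periodic schedules. We use the following part of their work \cite[Theorems 2.7, 2.11 and 2.15]{DS}.

\begin{proposition}\label{prop:DS}
We have $\dimd X=\sup_qE_q(1)$, where $q$ ranges over the constant schedules. For each $\beta<\dimh X$ there is a schedule $p$ with $E_p(s)\geq\beta s$ for all $s>0$.
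\end{proposition}

\subsection{Schedules and subsets}\label{sec:subsets}

We now build homogeneous subsets from words with prescribed digit frequencies. This device appears in \cite{FJS}, and was used for the lower dimension in \cite{DFSU,AFK}. Here the frequencies change from block to block.

\begin{proposition}\label{prop:lower}
For every schedule $p$,
\[
\dimh X\geq\inf_{s>0}\frac{E_p(s)}s\qquad\text{and}\qquad\dimml X\geq\essinf_{s>0}E_p'(s).
\]
\end{proposition}

\begin{proof}
Fix a large integer $n$. For $k\geq1$, let $W_k$ be the set of words with letter counts $\lfloor P(kn)\rfloor-\lfloor P((k-1)n)\rfloor$, where the integer part is taken in each entry. Let $q_k$ be the mean of $p$ on $((k-1)n,kn]$. By Lemma \ref{lem:types}, $\log\#\pi_IW_k=nH_I(q_k)+O(\log n)$. Let $\mu$ be the product of the uniform measures on $\Omega=W_1\times W_2\times\cdots\subset\Sigma$, and put $Y=\Pi\Omega$.

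For $\omega\in\Omega$, let $Q^*(\omega,s)$ be the set of sequences in $\Omega$ whose $i$th coordinates agree with those of $\omega$ in the first $\lfloor\tau_i(s)/n\rfloor$ blocks, for every $i$. Since fibres have equal size,
\[
\mu(Q^*(\omega,s))=e^{-A(s)},\qquad A(s)=\sum_{k\geq1}\log\#\pi_{I(kn,s)}W_k.
\]
There is $C=O(1)$ such that $Q^*(\omega,s+Cn)\subset Q(\omega,s)\cap\Omega\subset Q^*(\omega,s)$, and $A(s+Cn)-A(s)=O(n)$. Therefore
\begin{equation}\label{eq:homog}
\Pi_*\mu(B(x,e^{-s}))\asymp e^{-A(s)}\qquad(x\in Y,\ s\geq0),
\end{equation}
with constants depending on $n$.

Let $0\leq r<s$. Only $O(1+(s-r)/n)$ blocks contribute to $A(s)-A(r)$. On all but at most $2d$ of the intervals $((k-1)n,kn]$, both $I(t,r)$ and $I(t,s)$ are constant. Applying Jensen's inequality to the conditional entropy on each such interval gives
\[
A(s)-A(r)\geq E_p(s)-E_p(r)-O\Big(\frac{\log n}{n}\Big)(s-r)-O(n).
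\]
By \eqref{eq:homog}, $\dimh Y\geq\liminf_{s\to\infty}A(s)/s$, and $N_{e^{-s}}(Y\cap B(x,e^{-r}))\gtrsim e^{A(s)-A(r)}$ for all $x\in Y$. Both claims follow on letting $n\to\infty$.
\end{proof}

For the converse, a much weaker form of regularity is enough.

\begin{proposition}\label{prop:upper}
Suppose that $Y_m\subset X$ satisfy $\dimh Y_m\to\beta$ and $\dimp Y_m\to\beta$. Then there is a schedule $p$ with $E_p'\geq\beta$ almost everywhere.
\end{proposition}

\begin{proof}
We may assume that $\beta>0$. Packing dimension equals modified upper box dimension, and Hausdorff dimension is countably stable. So for every large $m$ there is a compact set $Z\subset X$ with $\dimh Z>\beta-1/m$ and $\overline{\dim}_{\mathrm B}Z<\beta+1/m$. Lift a Frostman measure on $Z$ to a probability measure $\mu$ on $\Omega=\Pi^{-1}Z$. For some $C_m$ and all $s$, every cube of level $s$ has mass at most $C_me^{-(\beta-1/m)s}$, and at most $C_me^{(\beta+1/m)s}$ of these cubes meet $\Omega$.

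Cut the first $m^2n$ letters of a sequence into $m^2$ blocks of length $n$. Some list of block frequencies $(q_1,\dots,q_{m^2})$ is shared by all elements of a set $\Omega'\subset\Omega$ with $\mu(\Omega')\geq(n+1)^{-m^2\#\Lambda}$. Define a schedule by $p_m(t)=q_{\lceil mt\rceil}$ for $t\leq m$, and arbitrarily afterwards.

Let $0<r<s\leq cm$, where $c>0$ is a small constant depending on the sponge. For $\omega\in\Omega'$, the position $n_i(\omega,mns)$ lies in block number $\lceil m\tau_i(s)\rceil$, where $\tau_i$ refers to $p_m$. The same holds for $r$. In a block which is not one of these at most $2d$ blocks, the cube of level $mnr$ specifies the coordinates in $I(t,r)$ and the cube of level $mns$ specifies those in $I(t,s)$, where $t$ is any time corresponding to the block. By Lemma \ref{lem:types}, a cube of level $mnr$ thus contains at most
\[
\exp\big(mn(E_{p_m}(s)-E_{p_m}(r))+O(n)\big)
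\]
cubes of level $mns$ which meet $\Omega'$. Sum the masses of these cubes and compare with $\mu(\Omega')$. If $n$ is large enough in terms of $m$ and $C_m$, we obtain
\begin{equation}\label{eq:approx}
E_{p_m}(s)-E_{p_m}(r)\geq\beta(s-r)-\frac{s+r+O(1)}m\qquad(0<r<s\leq cm).
\end{equation}

Along a subsequence, $p_m$ converges weakly in $L^2$ on bounded intervals to a schedule $p$, and the primitives converge locally uniformly. In particular, the times $\tau_i(r)$ and $\tau_i(s)$ converge. Between consecutive limiting times, apart from intervals whose lengths tend to zero, the integrand on the left of \eqref{eq:approx} is a fixed continuous concave function of $p_m(t)$. Integrals of such functions are weakly upper semicontinuous. Hence $E_p(s)-E_p(r)\geq\beta(s-r)$ for all $0<r<s$.
\end{proof}

\subsection{Linear models}

As in the construction of \cite{DS}, we use large alphabets to make the entropies almost linear. A \emph{linear model} consists of a finite set $T$ of \emph{types} and linear forms $\chi_i,h_i$ on $\R^T$, $i\in[d]$, where all coefficients of $\chi_i$ are positive. We denote the coefficients by $\chi_i(a)$ and $h_i(a)$, $a\in T$.

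A \emph{path} is a map $P\colon[0,\infty)\to[0,\infty)^T$ with non-decreasing entries and $\sum_aP_a(t)=t$. Define $\tau_i$ by $\chi_i(P(\tau_i(s)))=s$ as before, and put
\[
F_P(s)=\sum_ih_i(P(\tau_i(s))).
\]
With $q$ ranging over probability vectors on $T$, let
\[
\delta_{\mathrm D}=\max_q\sum_i\frac{h_i(q)}{\chi_i(q)},\qquad
\delta_{\mathrm L}=\sup_P\essinf_{s>0}F_P'(s),\qquad
\delta_{\mathrm H}=\sup_P\inf_{s>0}\frac{F_P(s)}s.
\]

\begin{lemma}\label{lem:realise}
Suppose that $0\leq h_i(a)<\chi_i(a)$ for all $i$ and $a$. For every $\eps>0$ there is a strongly Bara\'nski sponge $X\subset\R^d$ with
\[
\dimd X\leq\delta_{\mathrm D}+\eps,\qquad\delta_{\mathrm L}\leq\dimml X\leq\delta_{\mathrm L}+\eps,\qquad\dimh X\geq\delta_{\mathrm H}.
\]
\end{lemma}

\begin{proof}
Let $K$ be large, and let $\Lambda_{i,a}$ index $\lceil e^{Kh_i(a)}\rceil$ similarities of ratio $e^{-K\chi_i(a)}$. For fixed $i$ the sum of all the ratios is less than $1$, so the images of $[0,1]$ can be made disjoint. Put
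\[
\Lambda_i=\bigsqcup_{a\in T}\Lambda_{i,a},\qquad\Lambda=\bigsqcup_{a\in T}\prod_i\Lambda_{i,a}.
\]
A probability vector $q$ on $\Lambda$ induces a vector $\bar q$ on $T$, and its $i$th exponent in the sponge is $K\chi_i(\bar q)$. For $I\subset J$,
\[
H_J(q)-H_I(q)\leq K\sum_{i\in J\setminus I}h_i(\bar q)+\log\#T+d\log2.
\]
If $q$ is uniform on each of the products, then conditioning on the type shows that the left side is at least $K\sum_{i\in J\setminus I}h_i(\bar q)$.

A schedule $p$ induces the path $P(t)=\int_0^t\bar p$. The sets $I(t,Kr)$ and $I(t,Ks)$ differ on a set of times of measure at most $\sum_i(\tau_i(s)-\tau_i(r))$, where $\tau_i$ refers to the model. Integrating, we get
\[
E_p(Ks)-E_p(Kr)\leq K(F_P(s)-F_P(r))+C(s-r),
\]
where $C$ depends only on the model. Conversely, each path is induced by a schedule which is uniform on the products, and for this schedule the left side is at least $K(F_P(s)-F_P(r))$. Take $K>C/\eps$ and apply Propositions \ref{prop:DS} and \ref{prop:lower} and Theorem \ref{thm:var}, whose proof below does not use this lemma.
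\end{proof}

\section{Proofs of the main results}

\subsection{The variational principle}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We show that $(1)\leq(2)\leq(3)\leq(4)\leq(5)\leq(1)$.

The first inequality is standard and holds for every compact set, compare \cite{BEK} and \cite[Section 2]{DFSU}. Suppose that $Y\subset X$ and $\diml Y>\beta>0$. If $\rho$ is small, every ball centred in $Y$ of radius $R\leq\diam Y$ contains $\lceil\rho^{-\beta}\rceil$ balls of radius $\rho R$, centred in $Y$ and at mutual distances at least $\rho R$. Iterating gives an Ahlfors regular subset of $\overline Y$ of dimension at least $\beta$.

An Ahlfors regular set carries an exact dimensional measure of the same dimension, so $(2)\leq(3)$. If $\mu$ is exact dimensional of dimension $\beta$, the set of points at which its local dimension is $\beta$ has Hausdorff and packing dimension $\beta$, see \cite[Proposition 2.3]{Fal}. Thus $(3)\leq(4)$. The last two inequalities are Propositions \ref{prop:upper} and \ref{prop:lower}.
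\end{proof}

\subsection{A gap in dimension three}

Index both the types and the coordinates by $\Z/3\Z$. Put $\ell=10^{-3}$ and $\alpha=1-\ell$, let $M$ be large, and put $b=1/(10M)$. Consider the linear model
\[
\chi_i(v)=v_i+\alpha v_{i-1}+Mv_{i+1},\qquad h_i(v)=v_i-\alpha bv_{i-1}.
\]
The negative coefficients will be removed at the end. A path which uses only one type has $F_P(s)=(1-b)s$. Running through the types cyclically gives a surplus over this after each change of type. We will see that this surplus lasts until the next change, but that it cannot be spread evenly over the intervening scales.

\begin{lemma}\label{lem:H3}
For large $M$ we have $\delta_{\mathrm H}\geq1-b+b(\ell-2/M)$.
\end{lemma}

\begin{proof}
Let $\lambda=M/\ell$. We define a path in phases $n\in\Z$, reading subscripts modulo $3$. In phase $n$, the entry $P_n$ increases from $\lambda^{n-3}$ to $\lambda^n$, while $P_{n-1}=\lambda^{n-1}$ and $P_{n+1}=\lambda^{n-2}$. During this phase $\chi_n(P)=P_n+\lambda^{n-1}$.

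Given $s>0$, choose $n$ with $\lambda^{n-1}+\lambda^{n-2}\leq s\leq\lambda^n+\lambda^{n-1}$. Then $\tau_n(s)$ lies in phase $n$, and $\tau_{n-1}(s)$ is no earlier than the end of phase $n-1$. Hence
\[
\sum_iP_i(\tau_i(s))\geq(s-\lambda^{n-1})+\lambda^{n-1}=s.
\]

We next bound the negative terms. First, $P_{n-1}(\tau_n(s))=\lambda^{n-1}$. Second, $\chi_{n-1}(P)\geq M\lambda^n>s$ at the end of phase $n$, so $P_{n-2}(\tau_{n-1}(s))\leq\lambda^{n-2}$. Third, during phase $n$ we have $\chi_{n+1}(P)\geq\alpha P_n+\ell\lambda^n\geq P_n$. The inequality $\chi_{n+1}(P)\geq P_n$ persists while $P_n$ is constant, so it holds at all times and $P_n(\tau_{n+1}(s))\leq s$. If $s\leq M\lambda^{n-1}$, then $\tau_{n+1}(s)$ precedes phase $n$, and the third term is at most $\lambda^{n-3}$. Whether or not $s\leq M\lambda^{n-1}$, it follows that
\[
\sum_iP_{i-1}(\tau_i(s))\leq(1+2/M)s.
\]
Thus $F_P(s)/s\geq1-\alpha b(1+2/M)$, which gives the claim.
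\end{proof}

\begin{lemma}\label{lem:L3}
For large $M$ we have $\delta_{\mathrm L}\leq1-b+b\ell/2$.
\end{lemma}

\begin{proof}
Suppose that a path satisfies $F_P'\geq1-b+b\ell/2$ almost everywhere. Then
\[
G(s)=M\big(F_P(s)-(1-b)s\big)
\]
satisfies $G(0)=0$ and $G'\geq\ell/20$. We will use the identities
\begin{equation}\label{eq:ident}
\begin{aligned}
h_0(v)&=v_0-\alpha bv_2,\\
h_1(v)&=\chi_1(v)-\alpha(1+b)v_0-Mv_2,\\
h_2(v)&=-b\chi_2(v)+\tfrac1{10}v_0+(1+b)v_2.
\end{aligned}
\end{equation}
Write $z_i(t)=\chi_i(P(t))$. If $s=\min_iz_i(t)$, then $\tau_i(s)\leq t$ for all $i$, and so $(1-b)s\leq F_P(s)\leq t$. Also, some entry of $P(t)$ is at least $t/3$. Therefore
\begin{equation}\label{eq:minmax}
\min_iz_i(t)\leq\frac t{1-b},\qquad\max_iz_i(t)\geq\frac{Mt}3>16\min_iz_i(t)\qquad(t>0).
\end{equation}

\emph{Step 1: the path must change type.} By \eqref{eq:minmax}, at time $1$ the inequality $z_{i-1}\geq4z_i$ holds for some $i$. It cannot hold for all $i$. After a cyclic relabelling, we therefore have
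\begin{equation}\label{eq:region}
z_0\geq4z_1\quad\text{and}\quad z_1\leq4z_2
\end{equation}
at time $1$. Whenever \eqref{eq:region} holds, \eqref{eq:ident} gives, for $v\geq0$,
\[
\sum_i\frac{h_i(v)}{z_i}\leq\frac{\chi_1(v)}{z_1}-b\frac{\chi_2(v)}{z_2}
+\frac{v_0}{z_1}\Big(\frac14-\alpha+\frac4{10}\Big)+\frac{v_2}{z_1}(8-M),
\]
and the last two terms are non-positive. Suppose that \eqref{eq:region} holds for all $t\geq1$. Substitute $s=z_i(t)$ in the $i$th term of $F_P$, and note that $\tau_i(S)\asymp S$ and $z_i(t)\asymp t$. We get
\[
\int_1^S\frac{F_P'(s)}s\,ds=\int_1^S\sum_i\frac{h_i(P'(t))}{z_i(t)}\,dt+O_M(1)\leq(1-b)\log S+O_M(1).
\]
For large $S$ this contradicts the assumption on $F_P'$.

So at some time $t_*$, \eqref{eq:region} holds with equality in one of its two parts. If $z_1=4z_2$, then $z_2$ is the least of the $z_i$. If $z_0=4z_1$, then $z_1$ is the least, by \eqref{eq:minmax}. Relabel again if necessary, and replace $P(t)$ by $P(t_*t)/t_*$. This preserves the assumption on $F_P'$, and gives
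\[
z_1(1)=4z_2(1),\qquad z_2(1)=\min_iz_i(1)\leq\frac1{1-b}.
\]

\emph{Step 2: the path before the change.} From now on, implied constants are absolute. Put $\xi=MP_0$ and $\eta=MP_2$. These functions are non-decreasing, with $\xi\leq z_2$ and $\eta\leq z_1$, so they are at most $5$ on $[0,1]$. For $t\leq1$ it follows that $P_1(t)=t+O(1/M)$ and
\begin{equation}\label{eq:z}
z_0=Mt+O(1),\qquad z_1=t+\eta+O(1/M),\qquad z_2=\alpha t+\xi+O(1/M).
\end{equation}
Taking $t=1$ shows that $\xi\leq2\ell$ on $[0,1]$, and that $\tau_i(s)\leq1$ for all $i$ when $s\leq0.9$. For such $s$, \eqref{eq:ident} gives
\[
G(s)=\xi(\tau_0(s))-\alpha\xi(\tau_1(s))+\tfrac1{10}\xi(\tau_2(s))-M\eta(\tau_1(s))+\eta(\tau_2(s))+O(1/M).
\]
Since $G(0.9)\geq0$, we have $\eta(\tau_1(0.9))=O(1/M)$. Now \eqref{eq:z} shows that, for $s\leq0.9$,
\begin{equation}\label{eq:tau}
\tau_0(s)=O(1/M),\qquad\tau_1(s)=s+O(1/M),\qquad|\tau_2(s)-s|\leq3\ell.
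\end{equation}
In particular $\tau_2(0.8)\leq\tau_1(0.9)$. Hence, for $s\leq0.8$,
\begin{equation}\label{eq:G}
G(s)=\xi(\tau_0(s))-\alpha\xi(\tau_1(s))+\tfrac1{10}\xi(\tau_2(s))-M\eta(\tau_1(s))+O(1/M).
\end{equation}

\emph{Step 3: comparison of two scales.} Let $s_0=M^{-1/2}$. As $G(s_0)\geq0$ and $\xi(\tau_2(s_0))\leq s_0$, equation \eqref{eq:G} gives
\[
\xi(\tau_0(s_0))\geq\alpha\xi(\tau_1(s_0))-O(M^{-1/2}).
\]
On the other hand, $\tau_0(0.8)\leq\tau_1(s_0)$ by \eqref{eq:tau}. The total increase of $\xi\circ\tau_0$ on $[s_0,0.8]$ is therefore at most
\begin{equation}\label{eq:late}
(1-\alpha)\xi(\tau_1(s_0))+O(M^{-1/2})\leq2\ell^2+O(M^{-1/2}).
\end{equation}

For $u\in[0.1,0.8]$ put $w(u)=\xi(u+3\ell)-\xi(u-3\ell)$. Then $|\xi(\tau_2(u))-\xi(\tau_1(u))|\leq w(u)$ by \eqref{eq:tau}, and $\int_{0.1}^{0.8}w\leq12\ell^2$. By averaging, there is $r\in[0.1,0.3]$ with $w(r)+w(r+\frac12)\leq60\ell^2$.

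Consider the increment of \eqref{eq:G} from $r$ to $r+\frac12$. The first term is bounded by \eqref{eq:late}. Since $\alpha>1/10$, the second and third together contribute at most $6\ell^2$. The fourth is non-increasing. Hence
\[
\frac\ell{40}\leq G(r+\tfrac12)-G(r)\leq8\ell^2+O(M^{-1/2}).
\]
As $\ell=10^{-3}$, this is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For large $M$, Lemmas \ref{lem:H3} and \ref{lem:L3} give $\delta_{\mathrm L}<\delta_{\mathrm H}$. If $d>3$, add coordinates with $h_i=0$ and arbitrary positive $\chi_i$, which does not change $F_P$. Now replace each $h_i$ by $\theta h_i+\chi_i/2$. This replaces $F_P(s)$ by $\theta F_P(s)+ds/2$, so it preserves the strict inequality for $\theta>0$. If $\theta$ is small, Lemma \ref{lem:realise} applies and gives a sponge with $\dimml X<\dimh X$.

If the second assertion failed, there would be sets $Y_m\subset X$ whose Hausdorff and packing dimensions both tend to $\dimh X$. Proposition \ref{prop:upper} and Theorem \ref{thm:var} would then give $\dimml X\geq\dimh X$.
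\end{proof}

\begin{remark}
The gap survives non-linear perturbations. Replace the maps $f_{i,a}$ by $C^1$-close self-maps of $[0,1]$, and let $X'$ be the new attractor. By strong separation in each coordinate, the natural bijection $X\to X'$ and its inverse are H\"older with exponent close to $1$. So the second assertion of Theorem \ref{thm:three} holds for $X'$ with $\eps/2$ in place of $\eps$. Applied to Ahlfors regular subsets, it gives $\dimml X'<\dimh X'$. Thus the equality proved for non-linear carpets in \cite{AFK} fails on an open set of their three dimensional analogues.
\end{remark}

\subsection{Large gaps}

Fix $m$, put $N=m2^m$, and let $M$ be large in terms of $m$. The types are the pairs $(g,j)$ with $g\in\Z/3\Z$ and $1\leq j\leq N$. The coordinates are the triples $(g,j,k)$ with $0\leq k<m$, so there are $3m^22^m$ of them. We call $g$ the \emph{group} of a type or coordinate. Set
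\[
S_g(v)=\sum_jv_{g,j},\qquad L_{g,j}(v)=v_{g,j}+M^{-4}\sum_{l<j}v_{g,l}+M^5\sum_{l>j}v_{g,l},
\]
and consider the linear model
\[
\chi_{g,j,k}=2^{-k}(L_{g,j}+MS_{g+1})+\frac{S_{g-1}}{2N},\qquad h_{g,j,k}(v)=v_{g,j}.
\]
Each type supplies entropy to $m$ coordinates, at $m$ different dyadic scales. All of these count towards $F_P(s)/s$. When the path changes group, at most two of them count towards $F_P(s)-F_P(s/2)$.

\begin{lemma}\label{lem:easy}
For large $M$ we have $\delta_{\mathrm D}\leq2^m$, $\delta_{\mathrm L}\geq N$ and $\delta_{\mathrm H}\geq mN/2$.
\end{lemma}

\begin{proof}
For a type $a$, write $\chi_{a,0}(v)=\sum_{a'}c_{aa'}v_{a'}$. Then $c_{aa'}c_{a'a}\geq1$ for all $a,a'$. Given a positive vector $q$, put $y_a=q_a/\chi_{a,0}(q)$. The inequality of arithmetic and geometric means gives
\[
\sum_ay_a=\sum_{a,a'}c_{aa'}y_a^2\frac{q_{a'}}{q_a}\geq\sum_{a,a'}y_ay_{a'},
\]
so $\sum_ay_a\leq1$. Since $\chi_{a,k}\geq2^{-k}\chi_{a,0}$, we get $\delta_{\mathrm D}\leq2^m$.

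Let $\lambda=M^3$, and define a path in phases $n\in\Z$. In phase $n$, with $g\equiv n$, increase $P_{g,1},\dots,P_{g,N}$, one after another, from $\lambda^{n-3}$ to $\lambda^n$. While $P_{g,j}$ is increasing, $\chi_{g,j,0}(P)-P_{g,j}$ is a positive constant which is at most
\[
\Big(\frac NM+\frac NM+\frac N{M^2}+\frac12\Big)\lambda^{n-1}\leq\frac34\lambda^{n-1}.
\]
Each coordinate $(g,j,0)$ therefore contributes $1$ to $F_P'$ on $(\lambda^{n-1},\lambda^n)$, and $\delta_{\mathrm L}\geq N$. Moreover $\chi_{g,j,k}\leq\chi_{g,j,0}$, so for $2\lambda^{n-1}\leq s\leq2\lambda^n$ and all $j,k$,
\[
P_{g,j}(\tau_{g,j,k}(s))\geq P_{g,j}(\tau_{g,j,0}(s))\geq\min\{s-\lambda^{n-1},\lambda^n\}\geq s/2.
\]
Hence $\delta_{\mathrm H}\geq mN/2$.
\end{proof}

\begin{lemma}\label{lem:hard}
For large $M$ we have $\delta_{\mathrm L}\leq24N$.
\end{lemma}

\begin{proof}
Suppose that $F_P'\geq\beta>24N$ almost everywhere. Put $\kappa=1/(8mN^2)$ and write $S_g(t)=S_g(P(t))$.

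\emph{Step 1: the path cannot change group.} We exclude two configurations at a time $t>0$.

First, suppose that $S_g(t)\geq\kappa t$ for all $g$. Then every $\chi_i(P(t))$ is at least $s=2^{-m}M\kappa t$, so $\beta s\leq F_P(s)\leq mt$. This is false for large $M$.

Second, suppose that $S_{g+1}(t)=\kappa t$ and $S_{g-1}(t)<\kappa t$ for some $g$. Then $S_g(t)\geq t/2$, and every $\chi_i(P(t))$ is at least $s=t/(4N)$. Hence
\[
F_P(s)-F_P(s/2)=\sum_a\int_0^tP_a'(u)\,\#\{k:s/2<\chi_{a,k}(P(u))\leq s\}\,du.
\]
For $u\leq t$ we have $S_{g-1}(u)/(2N)\leq s/4$. If $a$ is in group $g$, each counted $k$ therefore satisfies $s/4<2^{-k}(L_a+MS_{g+1})(P(u))\leq s$, and there are at most two such $k$. The other types have total mass at most $2\kappa t$. So
\[
\beta s/2\leq2t+2m\kappa t\leq3t=12Ns,
\]
which contradicts $\beta>24N$.

By the first exclusion, at every time there is $g$ with $S_{g+1}(t)<\kappa t\leq S_g(t)$. By the second, applied to $g-1$, the last inequality is strict. The three sets $\{t>0:S_{g+1}(t)<\kappa t<S_g(t)\}$ are open and disjoint, and they cover $(0,\infty)$. After relabelling, we conclude that
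\begin{equation}\label{eq:stuck}
S_1(t)<\kappa t<S_0(t)\qquad\text{for all }t>0.
\end{equation}

\emph{Step 2: one group is not enough.} By \eqref{eq:stuck}, a coordinate of group $1$ has $h_i(P(t))\leq\kappa t$ and $\chi_i(P(t))\geq(S_0(t)+S_2(t))/(2N)\geq t/(4N)$. A coordinate of group $2$ has $h_i(P(t))\leq t$ and $\chi_i(P(t))\geq2^{-m}M\kappa t$. For large $M$, these two groups contribute at most $s$ to $F_P(s)$.

Put $u_j(s)=\max\{P_{0,j}(t):L_{0,j}(P(t))\leq s\}$, so that $u_j(s)\leq s$. The coordinate $(0,j,k)$ contributes at most $u_j(2^ms)$ to $F_P(s)$. Consequently,
\[
\sum_ju_j(s)\geq\frac{\beta-1}{m2^m}\,s>2s\qquad(s>0).
\]
Call $j$ \emph{active} at $s$ if $u_j(s)\geq s/N$. The last display shows that at least two indices are active at every $s$.

Let $j$ be the largest index active at $s$, and choose $t$ with $L_{0,j}(P(t))\leq s$ and $P_{0,j}(t)\geq s/N$. For $l<j$ we have $P_{0,l}(t)\leq M^4s$ and $L_{0,l}(P(t))\geq M^5s/N$. With $s'=M^5s/(2N)$, it follows that $u_l(s')\leq M^4s<s'/N$. So no index below $j$ is active at $s'$, and the largest index active at $s'$ exceeds $j$. Repeating this $N$ times gives a contradiction.
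\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Divide every $h_i$ by $N\sqrt m$. Since $N\geq2^m$, the new model satisfies $0\leq h_i(a)<\chi_i(a)$. By Lemmas \ref{lem:easy} and \ref{lem:hard}, it has
\[
\delta_{\mathrm D}\leq m^{-3/2},\qquad m^{-1/2}\leq\delta_{\mathrm L}\leq24m^{-1/2},\qquad\delta_{\mathrm H}\geq\sqrt m/2.
\]
Apply Lemma \ref{lem:realise} with $\eps=m^{-3/2}$.
\end{proof}

\section{A bound for the gap}

We return to an arbitrary Bara\'nski sponge. Starting from a schedule with large average entropy, we repeat a small proportion of its letters at later times, so that some entropy appears at every scale. Several coordinates may carry the same information, so we first need a way to record the scale at which each unit of entropy appears.

For a probability vector $q$, $0<u\leq H_{[d]}(q)$ and $z\in(0,\infty)^d$, let
\[
\sigma(q,u,z)=\min\Big\{\max_{i\in I}z_i:H_I(q)\geq u\Big\}.
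\]
Thus $\sigma(q,u,z)\leq s$ if and only if $u\leq H_{\{i:z_i\leq s\}}(q)$. This function is non-decreasing in $u$ and $z$, and homogeneous in $z$. Its logarithm is $1$-Lipschitz in $z$ for the metric $\operatorname{dist}(z,z')=\max_i|\log(z_i/z_i')|$.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $\Delta=\dimd X>0$ and let $0<\beta<\dimh X$. By Proposition \ref{prop:DS} there is a schedule $p$ with $E_p(s)\geq\beta s$ for all $s$. Below, $u$ ranges over $(0,H_{[d]}(p(t))]$. Put $a(t,u)=\sigma(p(t),u,\chi(p(t)))$. By Fubini's theorem, $\int du/a(t,u)$ equals $E_q(1)$ for the constant schedule $q=p(t)$. Hence
\begin{equation}\label{eq:a}
\int\frac{du}{a(t,u/2)}\leq2\Delta.
\end{equation}

\emph{Step 1: the rate of repetition.} For $r>0$, let $\rho(r)\leq r/2$ be the least number with $E_p(\rho(r))=\beta r/2$. Set
\[
V(t,r)=H_{I(t,\rho(r))}(p(t)),\qquad e(t,r)=V(t,r)-V(t,r/2).
\]
Then $V$ is non-decreasing in $r$, and $\int e(t,r)\,dt=\beta r/4$. Define
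\[
\theta(t,u,r)=\frac{e(t,r)}{8\Delta\,V(t,r)\,a(t,V(t,r)/2)}\qquad\text{if }u\leq V(t,r),
\]
and $\theta=0$ otherwise. We claim that
\begin{equation}\label{eq:theta}
\int\sup_r\theta(t,u,r)\,du\leq\frac14,\qquad\iint\theta(t,u,r)\,du\,\frac{dr}r\leq\frac14.
\end{equation}
The first bound follows from \eqref{eq:a}, since $\theta\leq1/(8\Delta a(t,u/2))$. For the second, note that
\[
\int\theta(t,u,r)\,du\leq\frac1{8\Delta}\int_{V(t,r/2)}^{V(t,r)}\frac{du}{a(t,u/2)}.
\]
A given $u$ belongs to $(V(t,r/2),V(t,r)]$ for a set of $r$ of logarithmic measure at most $\log2$, so \eqref{eq:a} applies again.

\emph{Step 2: the new schedule.} For $z\in(0,\infty)^d$ put
\[
w(t,z)=\int\!\!\int_0^{\sigma(p(t),u,z)}\theta(t,u,r)\,\frac{dr}r\,du,\qquad R(z)=\int_0^\infty w(t,z)p(t)\,dt.
\]
If $\theta(t,u,r)>0$, then $r\geq\sigma(p(t),u,2\chi(P(t)))$. Fix a time $v>0$. For $z\leq2\chi(P(v))$, it follows that $w(t,z)=0$ when $t\geq v$. By \eqref{eq:theta}, any two such vectors $z,z'$ satisfy, in each entry,
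\[
R(z)\leq\tfrac14P(v),\qquad|R(z)-R(z')|\leq\tfrac14\operatorname{dist}(z,z')P(v).
\]
So $\Phi_v(z)=\chi(P(v)+R(z))$ is an order preserving $\frac14$-contraction of the complete metric space $\{z:0<z\leq2\chi(P(v))\}$. Let $z(v)$ be its fixed point. For $v'>v$, iterating $\Phi_{v'}$ from $z(v)$ shows that $z(\cdot)$ is strictly increasing in each entry and locally Lipschitz. Also
\begin{equation}\label{eq:sync}
\chi(P(v))\leq z(v)\leq2\chi(P(v)).
\end{equation}

The curve $\widetilde P(v)=P(v)+R(z(v))$, parametrised by the sum of its entries, is the primitive of a schedule $\tilde p$. Write $\sigma_{t,u}(v)=\sigma(p(t),u,z(v))$, which increases strictly from $0$ to $\infty$. For almost every $v$,
\[
\widetilde P'(v)=p(v)+\iint\theta(t,u,\sigma_{t,u}(v))\,\frac{\sigma_{t,u}'(v)}{\sigma_{t,u}(v)}\,p(t)\,du\,dt.
\]

\emph{Step 3: the entropy of the new schedule.} Extend each $H_I$ homogeneously to non-negative vectors. Then $E_{\tilde p}$ may be computed in the parameter $v$, and conditional entropies are non-negative and superadditive. Put $J(v,s)=\{i:z_i(v)\leq s\}$, and let $0<s<s'$. Superadditivity and the substitution $r=\sigma_{t,u}(v)$ give
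\begin{equation}\label{eq:deliver}
E_{\tilde p}(s')-E_{\tilde p}(s)\geq\int_s^{s'}\!\!\iint\theta(t,u,r)\,g(t,u,r)\,du\,dt\,\frac{dr}r,
\end{equation}
where $g(t,u,r)=(H_{J(v,s')}-H_{J(v,s)})(p(t))$ with $v=\sigma_{t,u}^{-1}(r)$.

Fix $r\in(s,s')$ and $t$ with $V=V(t,r)>0$. Write $a_*=a(t,V/2)$, and evaluate all entropies at $p(t)$. List the coordinates as $i_1,\dots,i_d$ in decreasing order of the time at which $z_i$ reaches $r$, breaking ties arbitrarily. Put
\[
U_k=\big(H_{\{i_1,\dots,i_{k-1}\}},H_{\{i_1,\dots,i_k\}}\big]\cap(0,V].
\]
If $u\in U_k$, then $\sigma_{t,u}^{-1}(r)$ is the time at which $z_{i_k}$ reaches $r$, and so $g(t,u,r)\geq|U_k|$.

The set $J(t,r)$ is an initial segment of our list, and \eqref{eq:sync} gives $I(t,r/2)\subset J(t,r)\subset I(t,r)$. Hence $U_k$ is empty unless $i_k\in I(t,r)$. The set $\{i:\chi_i(p(t))<a_*\}$ has entropy less than $V/2$, so by submodularity its intervals $U_k$ have total length less than $V/2$. The number of remaining non-empty intervals is at most $B(t,r)/a_*$, where
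\[
B(t,r)=\sum_{i\in I(t,r)}\chi_i(p(t)).
\]
By the Cauchy--Schwarz inequality, $\sum_k|U_k|^2\geq V^2a_*/(4B(t,r))$. As $V\geq e(t,r)$, we obtain
\[
\int\theta(t,u,r)\,g(t,u,r)\,du\geq\frac{e(t,r)^2}{32\Delta B(t,r)}.
\]
Each coordinate contributes $r$ to $\int B(t,r)\,dt$, and $\int e(t,r)\,dt=\beta r/4$. A second application of the Cauchy--Schwarz inequality, now in $t$, turns \eqref{eq:deliver} into
\[
E_{\tilde p}(s')-E_{\tilde p}(s)\geq\frac{\beta^2}{512\,d\,\Delta}\,(s'-s).
\]
Apply Proposition \ref{prop:lower} and let $\beta\to\dimh X$. The final assertion of the theorem follows because $\dimd X\leq\dimml X$, by Propositions \ref{prop:DS} and \ref{prop:lower} applied to constant schedules.
\end{proof}

\end{document}
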